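\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\torus}{\mathbb{T}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\intg}{\mathbb{Z}}
\newcommand{\rel}{\mathbb{R}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\aut}{\mathcal{A}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\st}{\colon}

\begin{document}

\begin{frontmatter}

\title{The Monadic Theory of Toric Words: A Short Proof of Decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How much machinery is needed to decide the MSO theory of a toric word?
Berth\'e, Karimov, Nieuwveld, Ouaknine, Vahanwala and Worrell proved that $\langle \nat; <, P_1,\ldots,P_m\rangle$ has a decidable MSO theory when each $P_i$ codes an algebraic rotation of a torus by open $\rat$-semialgebraic sets, and that the product of these codings is strongly and effectively almost-periodic.
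We derive both conclusions, uniformly in the data, from two elementary lemmas and the classical decision procedures of B\"uchi and Tarski.
The proof needs neither Sem\"enov's theorem, nor determinisation of automata, nor any bound on multiplicative relations.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec-intro}

B\"uchi \cite{buchi} gave a decision procedure for the monadic second-order (MSO) theory of $\langle \nat; < \rangle$ in 1962.
Elgot and Rabin \cite{elgot-rabin}, and later Sem\"enov \cite{semenov}, found many unary predicates that can be added to this structure without losing decidability.
Such results need not combine: two predicates with decidable theories can have an undecidable joint theory \cite{semenov}.

Berth\'e, Karimov, Nieuwveld, Ouaknine, Vahanwala and Worrell \cite{toric} identified a family of predicates that do combine.
Take a point $\Gamma$ of a torus with algebraic coordinates, and record for each $n$ which of finitely many disjoint open $\rat$-semialgebraic sets contains $\Gamma^n$.
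Their main theorem \cite[Thm.~5.12]{toric} says that a product of such words is strongly and effectively almost-periodic, and that the corresponding MSO theory is decidable.
We give a simpler proof of this result, which appears below as Theorem~\ref{thm-main}.

The proof in \cite{toric} is a chain of reductions.
Kronecker's theorem describes the closure of the orbit of $\Gamma$, and Masser's bound on multiplicative relations \cite{masser} makes this closure computable from $\Gamma$.
Covering it by translates of an open set gives computable return times.
The theorems of B\"uchi and McNaughton \cite{mcnaughton} then turn a sentence into a deterministic automaton, and Sem\"enov's theorem on effectively almost-periodic words decides acceptance.
This last step is substantial, and has been revisited several times.
Muchnik, Sem\"enov and Ushakov \cite{msu}, who also consider codings of rotations, show that the run of the automaton is itself effectively almost-periodic.
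For uniformly recurrent inputs, Pritykin \cite{pritykin} analyses the run by induction on the number of states, and Berth\'e et al.\ \cite{preservation} do so through the Krohn--Rhodes theorem.

We reverse the order of the argument.
Decidability is proved first, without computing the orbit closure or any return time, and effective almost periodicity is then read off from the theory.
There are three steps.
\begin{enumerate}
	\item[(a)] Every MSO sentence true of a uniformly recurrent word follows from finitely many facts of the forms ``position $n$ carries the letter $a$'' and ``$u$ is not a factor'' (Lemma~\ref{lem-local}).
	The proof consists of one minimal choice and two ways of bracketing an infinite product.
	\item[(b)] If these facts can be enumerated, then a sentence can be decided by waiting until they imply it or its negation (Theorem~\ref{thm-criterion}).
	\item[(c)] For toric words, one averaging estimate (Lemma~\ref{lem-orbit}) gives both uniform recurrence and the enumeration.
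\end{enumerate}
We quote only the theorems of B\"uchi and Tarski, on which the original proof also rests.

Our contribution is the direct proof of (a) and the resulting short route to the theorem; the ingredients have precedents.
Statements close to (a) are derived from Sem\"enov's theorem by Berth\'e, Karimov and Vahanwala \cite{sadic}, and are proved for prefix-independent properties in \cite{prefix-ind,noisy}.
The minimal choice is a standard device from the theory of Green's relations, which Colcombet \cite{colcombet} applies to Sem\"enov's decidability criterion; see also the reduction to permutation automata in \cite{pritykin}.
The double bracketing is a form of the Eilenberg swindle, akin to the conjugacy of linked pairs \cite{perrin-pin}.
That an enumeration of forbidden words suffices for model checking a minimal subshift is known from Delvenne, K\r{u}rka and Blondel \cite{dkb} and Salo \cite{salo}, and the statement of Theorem~\ref{thm-criterion} also follows from \cite{salo} and Sem\"enov's theorem.
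In (c), we adapt Bohr's proof of Kronecker's theorem \cite[Chap.~XXIII]{hardy-wright}.
The idea of enumerating equations for a compact group, with no need to know when the list is complete, is that of Blondel, Jeandel, Koiran and Portier \cite{bjkp}.

\section{Mathematical background}
\label{sec-background}

Let $\Sigma$ be a finite alphabet and $\alpha \in \Sigma^\omega$.
We index letters from $0$ and put $\alpha[n,m) = \alpha(n)\cdots\alpha(m-1)$; these words are the \emph{factors} of $\alpha$.
The \emph{product} $\alpha_1 \times \cdots \times \alpha_m$ has the tuple $(\alpha_1(n),\ldots,\alpha_m(n))$ at position~$n$.
We identify $\alpha$ with the structure $\langle \nat; <, P_\alpha\rangle$, in which the atomic formula $P_\alpha(x) = a$ says that position $x$ carries the letter~$a$.
An MSO sentence is \emph{valid} if it holds in every word of $\Sigma^\omega$.

A \emph{B\"uchi automaton} is a nondeterministic finite automaton that accepts an infinite word if some run on it from an initial state visits accepting states infinitely often.

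\begin{theorem}[B\"uchi \cite{buchi}]
	\label{thm-buchi}
	The words satisfying an MSO sentence are exactly those accepted by some B\"uchi automaton.
	Validity of MSO sentences is decidable.
\end{theorem}

Given a B\"uchi automaton $\aut$, write $u \sim u'$ if $u,u' \in \Sigma^*$ label paths between the same pairs of states, and also label paths through an accepting state between the same pairs of states.
This is B\"uchi's congruence.
It has finitely many classes $[u]$, and they multiply by $[u][u'] = [uu']$.
For non-empty words with $u_i \sim u_i'$ for all $i$,
\begin{equation}
	\label{eq-replace}
	\aut \text{ accepts } u_0u_1u_2\cdots \quad\Longleftrightarrow\quad \aut \text{ accepts } u_0'u_1'u_2'\cdots,
\end{equation}
since each segment of an accepting run can be replaced by a path with the same endpoints that visits an accepting state if the segment does.

A subset of $\com^d = \rel^{2d}$ is \emph{$\rat$-semialgebraic} if it is defined by a Boolean combination of polynomial inequalities over $\rat$.
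These sets, as well as algebraic numbers, are given to our algorithms by defining formulas.

\begin{theorem}[Tarski \cite{tarski}]
	\label{thm-tarski}
	The first-order theory of the ordered field $\rel$ is decidable.
\end{theorem}

\section{Almost-periodic words}
\label{sec-ap}

We call $\alpha \in \Sigma^\omega$ \emph{strongly almost-periodic}, or \emph{uniformly recurrent}, if for each factor $u$ there is an $R$ such that every factor of length $R$ contains~$u$.
We call $\alpha$ \emph{effectively almost-periodic} if it is computable and, from any $u \in \Sigma^*$, one can compute an $R$ such that either $u$ occurs at no position $n \ge R$, or every factor of length $R$ contains~$u$.

Say that $\beta \in \Sigma^\omega$ is a \emph{$k$-approximation} of $\alpha$ if $\beta[0,k) = \alpha[0,k)$ and all factors of $\beta$ of length at most $k$ are factors of~$\alpha$.
The word $\beta$ need not be uniformly recurrent.

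\begin{lemma}
	\label{lem-local}
	Let $\alpha$ be uniformly recurrent and $\aut$ be a B\"uchi automaton.
	There exists $k$ such that, for every $k$-approximation $\beta$ of $\alpha$, the automaton accepts $\beta$ if and only if it accepts $\alpha$.
\end{lemma}
\begin{proof}
	For $u \in \Sigma^+$, let $C(u) = \{[xu] \st x \in \Sigma^*\}$ be the set of classes of words ending with $u$.
	Choose a non-empty prefix $w$ of $\alpha$ for which $C \coloneqq C(w)$ is as small as possible.
	Call a word $r$ \emph{good} if it ends with $w$ and right multiplication by $[r]$ permutes~$C$.
	Call a good word $e$ \emph{neutral} if this permutation is the identity, so that $ue \sim u$ whenever $u$ ends with~$w$.
	Products of good words are good.
	Moreover, for each good $r$ there is a good $x$ such that $rx$ is neutral, namely a suitable positive power of~$r$.

	Let $R$ be such that every factor of $\alpha$ of length $R$ contains $w$, and put $k = |w| + R$.
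	A $k$-approximation $\beta$ begins with $w$, and each of its factors of length $R$ contains~$w$.
	We can therefore write
	\[
	\beta = w\,r_1r_2r_3\cdots,
	\]
	where each $r_i$ ends with $w$ and has length at most~$R$.
	We claim that $r_i$ is good.
	The word $wr_i$ is a factor of $\beta$ of length at most $k$, and hence a suffix of some prefix $p$ of~$\alpha$.
	Thus $C(p) \subseteq C(wr_i) \subseteq C$, and minimality forces $C(wr_i) = C$.
	Since $C(wr_i)$ is the image of the finite set $C$ under right multiplication by $[r_i]$, the claim follows.
	As $\alpha$ is a $k$-approximation of itself, we also have $\alpha = w\,s_1s_2s_3\cdots$ with every $s_i$ good.

	Let $t_1,t_2,t_3,t_4,\ldots$ be the sequence $r_1,s_1,r_2,s_2,\ldots$.
	Starting from the empty word $x_0$, choose good words $x_1,x_2,\ldots$ in turn so that each $e_i \coloneqq x_{i-1}t_ix_i$ is neutral.
	The word $\delta = w\,t_1x_1\,t_2x_2\,t_3x_3\cdots$ can be bracketed in two ways:
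	\[
	\delta \;=\; (we_1)(s_1e_3)(s_2e_5)\cdots \;=\; w\,(r_1e_2)(r_2e_4)(r_3e_6)\cdots.
	\]
	In each bracket a neutral word follows a word ending with $w$, so deleting the neutral word does not change the class of the bracket.
	These deletions turn the first expression into $\alpha$ and the second into~$\beta$.
	By~\eqref{eq-replace}, $\aut$ gives the same verdict on $\alpha$, $\delta$ and~$\beta$.
\end{proof}

We never need to compute $k$; its existence makes the following search terminate.

\begin{theorem}
	\label{thm-criterion}
	Let $\alpha$ be computable and uniformly recurrent, and suppose that the finite words that are not factors of $\alpha$ can be effectively enumerated.
	Then the MSO theory of $\alpha$ is decidable and $\alpha$ is effectively almost-periodic.
	Both algorithms are uniform in the programs for the letters and the non-factors.
\end{theorem}
\begin{proof}
	For $j \in \nat$, write down a sentence $\theta_j$ saying that the word begins with $\alpha[0,j)$ and contains none of the non-factors listed in the first $j$ steps of the enumeration.
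	Given a sentence $\varphi$, use Theorem~\ref{thm-buchi} to test, for $j = 0,1,2,\ldots$, whether $\theta_j \Rightarrow \varphi$ or $\theta_j \Rightarrow \neg\varphi$ is valid.
	Since $\alpha$ satisfies every $\theta_j$, the first success tells us whether $\alpha$ satisfies~$\varphi$.

	To see that the search ends, apply Lemma~\ref{lem-local} to an automaton for $\varphi$ to obtain~$k$.
	Take $j \ge k$ so large that all non-factors of length at most $k$ are listed within $j$ steps.
	Every word satisfying $\theta_j$ is then a $k$-approximation of $\alpha$, and so agrees with $\alpha$ on~$\varphi$.

	Finally, given $u$, decide the sentence ``$u$ occurs''.
	If it is false, return $R = 0$.
	Otherwise decide ``every factor of length $R$ contains $u$'' for $R = 1,2,\ldots$, and return the first $R$ for which this holds.
	There is one by uniform recurrence.
\end{proof}

\section{Toric words}
\label{sec-toric}

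Let $\torus$ be the unit circle in $\com$, and multiply points of $\torus^d$ coordinatewise.
Given $\Gamma \in \torus^d$ and a family $\Scal = \{S_a \st a \in \Sigma\}$ of pairwise disjoint subsets of $\torus^d$, we say that $(\Gamma,\Scal)$ \emph{generates} $\alpha \in \Sigma^\omega$ if $\Gamma^n \in S_{\alpha(n)}$ for all $n \in \nat$.
The sets need not cover the torus, and ``open'' always means open in~$\torus^d$.
(The definition of a toric word in \cite{toric} also asks that each $S_a$ have finitely many connected components.
Semialgebraic sets have this property, and we shall not use it.)

\subsection{Orbits in $\torus^d$}

For $z \in \torus^d$ and $v \in \intg^d$, write $z^v = z_1^{v_1}\cdots z_d^{v_d}$.
Let
\[
G = \{v \in \intg^d \st \Gamma^v = 1\}, \qquad H = \{z \in \torus^d \st z^v = 1 \text{ for all } v \in G\}.
\]
Every power $\Gamma^n$ lies in $H$.
The next lemma is Kronecker's theorem with bounded gaps.

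\begin{lemma}
	\label{lem-orbit}
	If an open set $U \subseteq \torus^d$ meets $H$, then there exists $N$ such that among any $N$ consecutive natural numbers there is an $n$ with $\Gamma^n \in U$.
\end{lemma}
\begin{proof}
	Fix $z \in U \cap H$, and define on $\torus^d$ the function
	\[
	f(y) = \prod_{i=1}^d \frac{2 + y_i/z_i + z_i/y_i}{4}.
	\]
	It takes values in $[0,1]$ and equals $1$ only at $z$.
	Hence $f \le \rho$ on the compact set $\torus^d \setminus U$ for some $\rho \in (0,1)$.
	Expanding a power of $f$ gives a finite sum $f(y)^l = \sum_v c_v\,(y/z)^v$ with all $c_v \ge 0$ and
	\[
	c_0 = \left(4^{-l}\binom{2l}{l}\right)^{d} \ge (2l+1)^{-d}.
	\]
	Fix $l$ so large that $c_0 > \rho^l$, and sum $f(\Gamma^n)^l$ over $M \le n < M+N$.
	Each $v \in G$ contributes $Nc_v$, because $\Gamma^v = z^v = 1$.
	Each $v \notin G$ contributes a geometric sum of modulus at most $2c_v/|1-\Gamma^v|$.
	As $0 \in G$, we obtain
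	\[
	\frac{1}{N}\sum_{n=M}^{M+N-1} f(\Gamma^n)^l \;\ge\; c_0 - \frac{1}{N}\sum_{v \notin G}\frac{2c_v}{|1-\Gamma^v|}.
	\]
	The right-hand side does not depend on $M$, and exceeds $\rho^l$ for large~$N$.
	For such $N$, some $n \in [M,M+N)$ has $f(\Gamma^n) > \rho$, and therefore $\Gamma^n \in U$.
\end{proof}

\subsection{Decidability and almost periodicity of toric words}

We can now prove the theorem of \cite{toric}.

\begin{theorem}
	\label{thm-main}
	For $1 \le i \le m$, let $\alpha_i$ be generated by $(\Gamma_i,\Scal_i)$, where $\Gamma_i \in \torus^{d_i}$ has algebraic coordinates and the sets in $\Scal_i$ are open and $\rat$-semialgebraic.
	\begin{itemize}
		\item[(a)] The word $\alpha = \alpha_1\times\cdots\times\alpha_m$ is strongly and effectively almost-periodic.
		\item[(b)] The structure $\langle \nat; <, P_{\alpha_1},\ldots,P_{\alpha_m}\rangle$ has a decidable MSO theory.
	\end{itemize}
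	The algorithms in (a) and (b) can take the pairs $(\Gamma_i,\Scal_i)$ as part of their input.
\end{theorem}
\begin{proof}
	Put $d = d_1+\cdots+d_m$ and $\Gamma = (\Gamma_1,\ldots,\Gamma_m) \in \torus^d$.
	For a letter $a = (a_1,\ldots,a_m)$ of the product alphabet, let $S_a$ be the Cartesian product of the sets assigned to $a_1,\ldots,a_m$.
	The sets $S_a$ are disjoint, open and $\rat$-semialgebraic, and together with $\Gamma$ they generate~$\alpha$.
	Each $P_{\alpha_i}$ is definable from $P_\alpha$, so it suffices to check the three hypotheses of Theorem~\ref{thm-criterion}.

	First, $\alpha$ is computable, since Theorem~\ref{thm-tarski} decides whether $\Gamma^n \in S_a$.

	Next, a non-empty word $u$ occurs in $\alpha$ at position $n$ exactly when $\Gamma^n$ lies in the open set
	\[
	S_u = \bigcap_{0 \le i < |u|} \Gamma^{-i}S_{u(i)}.
	\]
	If $S_u$ misses $H$, then $u$ does not occur.
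	If $S_u$ meets $H$, then by Lemma~\ref{lem-orbit} there exists $N$ such that every factor of length $N+|u|$ contains~$u$.
	Hence $\alpha$ is uniformly recurrent, and $u$ is a non-factor if and only if $S_u \cap H = \emptyset$.

	It remains to enumerate the non-factors.
	For $j \in \nat$, let
	\[
	H_j = \{z \in \torus^d \st z^v = 1 \text{ for all } v \in G \cap [-j,j]^d\}.
	\]
	Every $H_j$ contains $H$.
	The group $G$, being a subgroup of $\intg^d$, is finitely generated, so $H_j = H$ for large~$j$.
	Thus $u$ is a non-factor if and only if $S_u \cap H_j = \emptyset$ for some~$j$.
	Given $u$ and $j$, Theorem~\ref{thm-tarski} tells us which $v \in [-j,j]^d \cap \intg^d$ satisfy $\Gamma^v = 1$, and then whether $S_u \cap H_j$ is empty.
	Running through all pairs $(u,j)$ gives the enumeration.

	Both programs were constructed directly from the pairs $(\Gamma_i,\Scal_i)$, which proves the final assertion.
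\end{proof}

Note that the algorithm never has to recognise that $H_j = H$, which is why Masser's bound is not needed.
Its searches come with no estimate of running time; the theorem of \cite{toric} makes no complexity claim either.

\end{document}
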